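\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\C{{\mathbb C}}\def\F{{\mathbb F}}\def\cO{{\mathcal O}}
\def\Aut{{\rm Aut}}\def\Cl{{\rm Cl}}\def\Tr{{\rm Tr}}
\def\inv{{\rm inv}}\def\adj{{\rm adj}}
\def\mf{\mathfrak}\def\eps{\epsilon}

\begin{document}

\title{Malle's conjecture for $S_4$-fields of degree twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Malle's conjecture over $\Q$, with a power saving error term, for the action of $S_4$ on the twelve ordered pairs of distinct letters. More generally, we count $S_4$-quartic fields by an open set of invariants. The main ingredient is a bound for the $2$-torsion in class groups of cubic fields, averaged over fields with a large totally ramified part, which is uniform in the quadratic resolvent.
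\end{abstract}

\section{Introduction}

Malle \cite{Malle} conjectured an asymptotic formula for the number of fields of bounded discriminant whose Galois group is a given transitive permutation group. The group $S_4$ has seven faithful transitive actions, of degrees $4,6,6,8,12,12,24$, and each of them puts a different ordering on the set of $S_4$-quartic fields. The case of degree $4$ is a theorem of Bhargava \cite{Bh05}. Here we settle the conjecture for the action on ordered pairs of distinct letters, which is the group 12T8. The fields being counted are those generated by two roots of a quartic polynomial with Galois group $S_4$.

For an \'etale quartic algebra $E$ over a field, define the algebra $E^{(2)}$ of degree $12$ by $E\otimes E=E\times E^{(2)}$. The map $K\mapsto K^{(2)}$ is a bijection from $S_4$-quartic fields to 12T8-fields. (Fields are always counted up to isomorphism.) Let $N_{12}(X)$ be the number of 12T8-fields with absolute discriminant at most $X$. In this action, transpositions, double transpositions, $3$-cycles and $4$-cycles have index $5$, $6$, $8$ and $9$, so Malle predicts that $N_{12}(X)$ is asymptotic to a multiple of $X^{1/5}$.

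\begin{Theorem}\label{T1}
There is a constant $\varpi>0$ such that $N_{12}(X)=C_{12}X^{1/5}+O(X^{1/5-\varpi})$, where
\[
C_{12}=\frac5{24}\prod_p\Bigl(1-\frac1p\Bigr)\sum_{E}\frac{|\Delta(E^{(2)})|_p^{1/5}}{\#\Aut(E)}
\]
and $E$ runs over the \'etale quartic $\Q_p$-algebras. For $p>3$, the sum over $E$ is $1+p^{-1}+p^{-6/5}+p^{-8/5}+p^{-9/5}$.
\end{Theorem}

In two of the seven actions, 6T8 and 12T9, the elements of least index generate the Klein four-group. This is the \emph{concentrated} situation studied by Alberts--Lemke Oliver--Wang--Wood \cite{ALOWW}, who obtain the asymptotic for 6T8. In the other five actions these elements generate all of $S_4$. Among them, the conjecture was known for the quartic action and, by recent work of Yuan \cite{Yuan}, for 6T7. Other non-concentrated cases include $S_3$ in degree $6$, due to Bhargava--Wood \cite{BW} and Belabas--Fouvry \cite{BF}, and $D_4$ in degree $8$, due to Shankar--Varma \cite{SV}.

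\medskip

Theorem \ref{T1} is one case of a result for general orderings. For an $S_4$-quartic field $K$, let $a(K)$, $b(K)$, $c(K)$ and $d(K)$ be the products of the primes $p>3$ whose inertia group is generated by a transposition, a double transposition, a $3$-cycle and a $4$-cycle, respectively. Let $S$ be a finite set of places containing $2$, $3$ and $\infty$. For $v\in S$, let $\Sigma_v$ be a set of \'etale quartic $\Q_v$-algebras, and for $p\notin S$ let $\Sigma_p$ consist of all of them. An \emph{invariant with weights $(w_b,w_c,w_d)$} is a function
\[
\inv(K)=\prod_p\inv_p(K\otimes\Q_p),
\]
where $\inv_p$ is an arbitrary positive function for $p\in S$, while for $p\notin S$ it equals $1$ on unramified algebras and $p$, $p^{w_b}$, $p^{w_c}$, $p^{w_d}$ on the four inertia types above.

\begin{Theorem}\label{T2}
Suppose that $w_b>1$, $w_c>11/7$ and $w_d>1$. Then for some $\varpi>0$, the number of $S_4$-quartic fields $K$ with $K\otimes\Q_v\in\Sigma_v$ for all $v$ and $\inv(K)\leq X$ is
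\[
\frac12\Bigl(\sum_{E\in\Sigma_\infty}\frac1{\#\Aut(E)}\Bigr)\prod_p\Bigl(\Bigl(1-\frac1p\Bigr)\sum_{E\in\Sigma_p}\frac1{\inv_p(E)\,\#\Aut(E)}\Bigr)\cdot X+O(X^{1-\varpi}).
\]
\end{Theorem}

The constant is the one suggested by Bhargava's heuristic \cite{Bh07}. For cubic fields, general invariants were treated by Shankar--Thorne \cite{ShTh}.

The difficulty in Theorem \ref{T2} comes from the $3$-cycles. For the actions of degree $4$ and 6T7 we have $w_c=2$, so a bound on the invariant gives the same bound on the discriminant of the cubic resolvent. For 12T8 we have $w_c=8/5$, and the resolvent can have discriminant as large as $\inv(K)^{5/4}$. We must then control $2$-torsion in class groups over a sparse set of cubic fields.

For a cubic field $F$, let $c(F)$ be the product of the totally ramified primes $p>3$, and put $a(F)=\Delta(F)/c(F)^2$ and $h_2(F)=\#\Cl(F)[2]$. For $A,C\geq1$, set
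\[
M(A,C):=\sum_{|a(F)|\leq A,\ c(F)\leq C}h_2(F).
\]

\begin{Theorem}\label{T3}
We have
\[
M(A,C)\ll_\eps(AC)^\eps\min\bigl(AC+A^{5/6}C^{5/3},\ A^2C+(AC)^{4/3}\bigr).
\]
In particular, $M(A,C)\ll_\eps A^{1+\eps}C^{11/7+\eps}$.
\end{Theorem}

Bhargava's mean value theorem \cite{Bh05} gives $M(A,C)\ll AC^2$. The geometric sieve \cite{Bh14}, combined with the pointwise bound $h_2(F)\ll|\Delta(F)|^{0.2785}$ of \cite{BSTTTZ}, lowers the exponent of $C$ only to about $1.77$. Theorem \ref{T1} needs an exponent below $1.6$. The $A_4$-quartic fields, whose resolvents are cyclic, are the subject of a recent preprint of Xiao \cite{Xiao}. We have not had access to it, and we claim no novelty when $A$ is bounded.

Theorem \ref{T3} also has the following consequences.

\begin{Theorem}\label{T4}
For every $\eps>0$:
\begin{itemize}
\item[{\rm (a)}] There are $O(X^{1+\eps}/Q+X^{5/6+\eps})$ $S_4$-quartic fields $K$ with $|\Delta(K)|\leq X$ such that $q^2\mid\Delta(K)$ for some squarefree $q>Q$.
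\item[{\rm (b)}] There are $O(X^{3/32+\eps})$ Galois $S_4$-fields of absolute discriminant at most $X$.
\item[{\rm (c)}] There are $O(X^{15/11+\eps})$ $S_4$-quartic fields whose ramified primes have product at most $X$.
\end{itemize}
\end{Theorem}

\begin{Remark}
Parts (b) and (c) fall short of the expected exponents, which are $1/12$ and $1$. We do not prove Malle's conjecture for the two remaining non-concentrated actions, of degrees $8$ and $24$. For the latter, our approach would need $11/7$ to be replaced by a number less than $4/3$.
\end{Remark}

\subsection*{Outline of the proof}

The geometric sieve of Ekedahl \cite{Ek} and Bhargava \cite{Bh14} covers a set of lattice points by lines. On each line, a condition of codimension two can hold only at the primes dividing one resultant, so the saving is the number of points on the line. For pairs of ternary quadratic forms of discriminant $X$, the coordinate lines contain $X^{1/12}$ points. We count a different set of the same size, which is covered by lines containing $X^{1/6}$ points. The argument has four steps.

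\begin{itemize}
\item[(1)] By a theorem of Hecke, the inverse different of $F$ has exactly $h_2(F)$ square roots in $\Cl(F)$. Each one gives a Lagrangian sublattice of $\Z^6$ of covolume $\asymp|\Delta(F)|^{1/4}$. The binary cubic form of $F$ is linear in its Pl\"ucker coordinates (\S3.1). For totally real fields, square roots of the inverse different also give the Fourier coefficients of the theta function on $G_2$ of Leslie--Pollack \cite{LP}.
\item[(2)] The Lagrangians containing a given isotropic plane give a pencil of binary cubic forms. Sieving along well-chosen pencils proves the first bound of Theorem \ref{T3} (\S3.2 and \S3.3). It suffices when $A\geq C^{4/7}$.
\item[(3)] For smaller $A$, we represent a $2$-torsion class by a small generator of the square of an ideal, as in \cite{BSTTTZ}. We require this ideal to be divisible by the totally ramified primes. After we fix $a(F)$ and two coefficients, the generators correspond to points on a few conics of large determinant. This proves the second bound (\S4).
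\item[(4)] Theorem \ref{T3} disposes of the fields with $bcd$ large. The others are counted using known results on quartic fields with local conditions (\S5).
\end{itemize}

\section{Background and preliminary results}

Throughout, $\eps>0$ is arbitrarily small and may change from line to line, and implied constants may depend on it. We write $\omega(n)$ for the number of primes dividing $n$.

\subsection{Quartic fields and their cubic resolvents}

For a cubic field $F$, the integer $a(F)$ is squarefree away from $6$, and its valuations at $2$ and $3$ are bounded.

\begin{lemma}\label{lem:resolvent}
There is an absolute constant $A_0$ such that the number of $S_4$-quartic fields with $a\leq A$, $b\leq B$, $c\leq C$ and $d\leq D$ is $\ll(ABCD)^\eps B\,M(A_0AD,C)$.
\end{lemma}

\begin{proof}
Let $F$ be the cubic resolvent of $K$. Taking images of inertia groups in $S_3$ shows that $c(F)=c$ and that $|a(F)|$ is $ad$ times bounded powers of $2$ and $3$. The subfield of the Galois closure fixed by $\langle(12),(34)\rangle$ is a quadratic extension of $F$. It determines $K$, and it is unramified at the finite primes not dividing $6abcd$. This set of primes is determined by $F$ and $b$. By Kummer theory, there are $O(8^{\omega(abcd)}h_2(F))$ such extensions.
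\end{proof}

\begin{proposition}\label{prop:local}
Fix $S$ and $(\Sigma_v)_{v\in S}$. Let $m$ be squarefree and prime to the primes in $S$. For $p\mid m$, let $\Sigma_p$ consist of the algebras whose inertia type lies in a given set, and impose no condition at the other primes. Then the number of $S_4$-quartic fields satisfying these conditions with $|\Delta|\leq Y$ is
\[
\frac12\Bigl(\sum_{E\in\Sigma_\infty}\frac1{\#\Aut(E)}\Bigr)\prod_p\Bigl(\Bigl(1-\frac1p\Bigr)\sum_{E\in\Sigma_p}\frac{|\Delta(E)|_p}{\#\Aut(E)}\Bigr)\cdot Y+O_S(m^{24}Y^{1-1/700}).
\]
\end{proposition}

\begin{proof}
The main term is \cite[Theorem 2]{BSW}, so only the error term is in question. We use Bhargava's parametrization \cite{Bh04} by orbits of pairs of integral ternary quadratic forms, and count only orbits corresponding to orders in $S_4$-fields with a given signature and $|\Delta|\leq Y$. We need two results of Belabas--Bhargava--Pomerance \cite{BBP}, in the form recorded in \cite[Lemmas 4.1 and 4.2]{Yuan}. First, the number of orbits in an invariant set defined modulo $M$ is a constant times $Y$, up to an error $O(M^{12}Y^{23/24+\eps})$. Second, for squarefree $n$, the number that are nonmaximal at every prime dividing $n$ is $O(Y/n^{2-\eps})$.

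For $p\mid m$, being maximal with algebra in $\Sigma_p$ is a condition modulo $p^2$. For $p\in S$ it is a condition modulo a fixed power of $p$. We impose maximality at the remaining primes by inclusion-exclusion over $n$, using the first result for $n\leq N$ and the second for $n>N$. The second result also shows that the constants in the first are $O(n^{-2+\eps})$. The total error is $O(m^{24}N^{25}Y^{23/24+\eps}+Y/N^{1-\eps})$, and we take $N=Y^{1/624}$.
\end{proof}

\subsection{Lattices and conics}

Our lattices have rank at most $6$ and carry a Euclidean norm. Quotients carry the quotient norm. We use the following standard facts \cite{Ca} about a lattice $L$ with successive minima $\lambda_1(L)\leq\dots\leq\lambda_n(L)$.
\begin{itemize}
\item The product of the minima is comparable to the covolume. There is a \emph{reduced basis} $v_1,\dots,v_n$, meaning that $|\sum x_iv_i|\asymp\max_i|x_i|\lambda_i(L)$ for all real $x_i$.
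\item The dual lattice satisfies $\lambda_i(L)\lambda_{n+1-i}(L^*)\asymp1$.
\item If $R\gg\lambda_n(L)$, there are $O(R^n/{\rm covol}(L))$ vectors of length at most $R$. If $n=2$, then for every $R$ there are $O(1+R^2/{\rm covol}(L))$ primitive vectors of length at most $R$.
\end{itemize}

Suppose that $L$ carries a unimodular bilinear form $[\,,]$. We call $L$ \emph{self-dual} if its covolume is $\asymp1$ and $|[v,w]|\ll|v||w|$ on $L\otimes\R$. The implied constants here will always be absolute.

\begin{lemma}\label{lem:selfdual}
If $L$ is self-dual of rank $n$, then $\lambda_i(L)\lambda_{n+1-i}(L)\asymp1$. If moreover the form is alternating and $v\in L$ is primitive, then $v^\perp/\Z v$ is self-dual.
\end{lemma}

\begin{proof}
In an orthonormal basis, the form has bounded entries and determinant of size $\asymp1$. So it identifies $L$ with $L^*$ up to bounded distortion, which gives the first claim. The covolume of $v^\perp$ is ${\rm covol}(L)$ times the length of the primitive dual vector $[v,\cdot\,]$, so it is $\asymp|v|$. Hence $v^\perp/\Z v$ has covolume $\asymp1$. The form descends to a unimodular form, which obeys the same bound for the quotient norm.
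\end{proof}

The following bound is due to Browning and Heath-Brown \cite[Theorem 6]{BHB}.

\begin{theorem}\label{th:conic}
Let $q$ be a ternary quadratic form with integral symmetric matrix of determinant $\Delta\neq0$, and let $\Delta_0$ be the greatest common divisor of its $2\times2$ minors. For $R_1,R_2,R_3\geq1$, the number of primitive integral zeros of $q$ with $|x_i|\leq R_i$ is
\[
\ll|\Delta|^\eps\Bigl(1+\bigl(R_1R_2R_3\Delta_0^{3/2}/|\Delta|\bigr)^{1/3}\Bigr).
\]
\end{theorem}

\section{Counting square roots of the inverse different}

This section is devoted to the following estimate.

\begin{theorem}\label{th:tail}
For $X,C\geq1$, we have
\[
\sum_{|\Delta(F)|\leq X,\ c(F)\geq C}h_2(F)\ll X^\eps\Bigl(\frac XC+X^{5/6}\Bigr).
\]
\end{theorem}

We may restrict the sum to $X/2<|\Delta(F)|\leq X$, and we write $X=T^{12}$.

\subsection{From ideal classes to Lagrangian lattices}

Let $I$ be a free $\Z$-module of rank $3$ with a unimodular symmetric form $\langle\,,\rangle$. Then $L=I\oplus I=I\otimes\Z^2$ has the unimodular alternating form
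\[
[(x,y),(x',y')]=\langle x,y'\rangle-\langle y,x'\rangle.
\]
By a \emph{Lagrangian} we mean a primitive isotropic sublattice of rank $3$. For $v_i=(x_i,y_i)\in L$, define the binary cubic form
\[
\Phi(v_1,v_2,v_3):=\det(x_1U-y_1V,\ x_2U-y_2V,\ x_3U-y_3V),
\]
where the determinant is taken in a basis of $I$. The map $\Phi$ is alternating and trilinear. Its value on a basis of a Lagrangian $\Lambda$ is a form $f_\Lambda$, well defined up to sign. We identify $(\mu,\nu)\in\Z^2$ with the linear form $\mu U-\nu V$. The action of ${\rm SL}_2$ on $\Z^2$ then preserves $[\,,]$ and acts on $\Phi$ by linear substitution.

Now let $F$ be a cubic field with different $\mf D$. By Hecke's theorem \cite[Theorem 176]{He}, the class of $\mf D$ is a square. So there are exactly $h_2(F)$ ideal classes $[I]$ with $\alpha I^2=\mf D^{-1}$ for some $\alpha\in F^\times$. We call $(F,[I])$ a \emph{pair}, and fix $I$ and $\alpha$ for each pair. The form $\langle x,y\rangle=\Tr(\alpha xy)$ is unimodular on $I$.

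Let $f$ be a binary cubic form attached to $\cO_F$ by the Delone--Faddeev correspondence (see \cite{BST}). It is primitive and irreducible, has discriminant $\Delta(F)$, and has a triple root modulo every totally ramified prime. Let $\theta\in F$ satisfy $f(\theta,1)=0$. By Gauss's lemma the denominator ideal of $\theta$ has norm $|f(1,0)|$, so $J=I\cap\theta^{-1}I$ has index $|f(1,0)|$ in $I$. Then
\begin{equation}\label{eq:graph}
\Lambda=\{(x,\theta x):x\in J\}
\end{equation}
is a Lagrangian, and $f_\Lambda=\pm[I:J]\,N_{F/\Q}(U-\theta V)=\pm f$.

To count these Lagrangians we move them into standard lattices. A \emph{type} is a tuple $\tau=(G,s,t,\lambda_1,\lambda_2,\lambda_3)$, where $G$ is a unimodular symmetric $3\times3$ matrix and the other entries are integral powers of $2$. Let $L_\tau=\Z^3\oplus\Z^3$, with the alternating form defined by $G$ and the norm
\[
|(x,y)|^2=t^2|x|_s^2+t^{-2}|y|_s^2,\qquad |x|_s^2=s^{-2}x_1^2+x_2^2+s^2x_3^2.
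\]

\begin{proposition}\label{prop:reduction}
To each pair $(F,[I])$ with $X/2<|\Delta(F)|\leq X$ we can attach a type $\tau$ and $\gg st^2$ Lagrangians in $L_\tau$, with the following properties.
\begin{itemize}
\item[{\rm (1)}] The matrix $G$ lies in a fixed finite set, $L_\tau$ is self-dual, and
\begin{equation}\label{eq:type}
\begin{gathered}
1\leq s\ll T^2,\qquad 1\leq t\ll T,\qquad T^{-1}\ll\lambda_1\leq\lambda_2\leq\lambda_3\ll T^3,\\
\lambda_1\lambda_2\lambda_3\asymp T^3,\qquad\lambda_2\gg\max(1/\lambda_1,\ s/t,\ t/s).
\end{gathered}
\end{equation}
\item[{\rm (2)}] Each of the Lagrangians has successive minima $\asymp\lambda_1,\lambda_2,\lambda_3$, and its cubic form corresponds to $\cO_F$.
\item[{\rm (3)}] A given Lagrangian in $L_\tau$ is attached to at most three pairs.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1: Norms.} Let $\sigma$ run over the three embeddings $F\to\C$. Suppose that a fractional ideal $J'$ has covolume $W$ for a norm of the shape $|x|^2=\sum_\sigma w_\sigma|\sigma x|^2$, with $w_\sigma=w_{\bar\sigma}>0$. The arithmetic-geometric mean inequality and the bound $|N(x)|\geq N(J')$ give $|x|^3\gg W/T^6$ for nonzero $x\in J'$. The dual lattice is the ideal $(\mf DJ')^{-1}$ with weights $1/w_\sigma$, and the same applies to it. Hence
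\begin{equation}\label{eq:minima}
W^{1/3}T^{-2}\ll\lambda_1(J')\leq\lambda_3(J')\ll W^{1/3}T^2.
\end{equation}

Give $I$ the norm with $w_\sigma=|\sigma\alpha|$. Then $I$ has covolume $1$ and $|\langle x,y\rangle|\leq|x||y|$.

The form $|\Delta(F)|^{-1/4}f$ is equivalent, under a real substitution of determinant $\pm1$, to one of two fixed forms. So there is a norm on $\R^2$, giving $\Z^2$ covolume $1$, for which the Hermitian lengths of the three linear factors of $f$ have product $\asymp T^3$. That is,
\begin{equation}\label{eq:factors}
|f(1,0)|\prod_\sigma|(1,\sigma\theta)|\asymp T^3.
\end{equation}
We choose $f$ in its ${\rm GL}_2(\Z)$-class so that $|(\mu,\nu)|\asymp t|\mu|+|\nu|/t$, where $t\geq1$ is a power of $2$. Then \eqref{eq:factors} gives $t\ll T$.

The lattice $L=I\otimes\Z^2$ is self-dual for the tensor product norm. On $\Lambda$ this norm is
\[
|(x,\theta x)|^2=\sum_\sigma|\sigma\alpha|\,|(1,\sigma\theta)|^2\,|\sigma x|^2.
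\]
So the covolume of $\Lambda$ is the left side of \eqref{eq:factors}. Let $\lambda_i$ be $\lambda_i(\Lambda)$ rounded down to a power of $2$. Then $\lambda_1\lambda_2\lambda_3\asymp T^3$, and \eqref{eq:minima} gives $\lambda_1\gg T^{-1}$ and $\lambda_3\ll T^3$. In particular $\lambda_1\lambda_2\gg1$.

\medskip
\noindent{\bf Step 2: A basis of $I$.} By Lemma \ref{lem:selfdual}, a reduced basis $e_1,e_2,e_3$ of $I$ has lengths $\asymp s^{-1},1,s$, where $s\geq1$ is a power of $2$. By \eqref{eq:minima} we have $s\ll T^2$. The Gram matrix $G=(\langle e_i,e_j\rangle)$ satisfies $G_{ij}\ll s^{i+j-4}$. If $s$ is bounded, then $G$ is bounded.

If $s$ is sufficiently large, then $G_{11}=G_{12}=0$. By unimodularity we may then assume that $G_{13}=1$ and $G_{22}=\pm1$. We add $O(s)$ times $e_1$ to $e_2$, and $O(s^2)$ times $e_1$ to $e_3$, to arrange that $G_{23}=0$ and $G_{33}\in\{0,1\}$. The basis remains reduced.

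In both cases we have identified $L$ with $L_\tau$, up to bounded distortion of the norm. A nonzero vector $(x,\theta x)\in\Lambda$ has $x\neq0$, so its length is at least $t/s$. If its length is less than $s/t$, then $x_3=(\theta x)_3=0$. These equations define a line, because $\theta$ preserves no rational plane. Thus $\lambda_2\gg\max(s/t,t/s)$, which completes the proof of (1).

\medskip
\noindent{\bf Step 3: Translates.} If $s$ is large as above, define isometries $u_k$ of $\langle\,,\rangle$, for integers $|k|\leq s$, by
\[
e_1\mapsto e_1,\qquad e_2\mapsto e_2-2kG_{22}e_1,\qquad e_3\mapsto e_3+2ke_2-2k^2G_{22}e_1.
\]
Otherwise use only $u_0=1$. For integers $|n|\leq t^2$, the map $(x,y)\mapsto(u_kx,u_k(y+nx))$ preserves $[\,,]$ and distorts the norm by a bounded factor. It takes $\Lambda$ to the lattice of integral points on the graph of $u_k\theta u_k^{-1}+n$, whose cubic form is $\pm f(U-nV,V)$.

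These $\gg st^2$ Lagrangians are distinct. Indeed, the trace determines $n$. If $k$ and $k'$ give the same graph, then $u_{k'}^{-1}u_k$ commutes with $\theta$, so it is a unipotent element of the field $F$ and equals $1$. This proves (2). Finally, each graph determines $F$ together with its action on $\Q^3$, up to an automorphism of $F$. It therefore determines $[I]$ up to the same ambiguity, which proves (3).
\end{proof}

\subsection{Pencils of binary cubic forms}

For a primitive isotropic plane $\Pi\subset L$ with basis $v,w$, define the linear map
\[
\phi_\Pi(u)=\Phi(v,w,u)\qquad(u\in\Pi^\perp/\Pi\cong\Z^2).
\]
The Lagrangians containing $\Pi$ correspond to the primitive vectors $\pm u$, and their cubic forms are $\pm\phi_\Pi(u)$. We call $\Pi$ \emph{regular} if there is no nonzero $u\in(\Pi^\perp/\Pi)\otimes\C$ for which $\phi_\Pi(u)$ is zero or the cube of a linear form.

\begin{lemma}\label{lem:pencil}
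Let $\Lambda$ be a Lagrangian with basis $v_1,v_2,v_3$, and suppose that $f_\Lambda$ is primitive and irreducible. For $j\in\Z$, let $\Pi_j$ be spanned by $v_1$ and $v_3+jv_2$.
\begin{itemize}
\item[{\rm (1)}] For each prime $p>3$, the map $\phi_{\Pi_j}$ is injective modulo $p$ unless $j$ lies in one of at most two classes modulo $p$.
\item[{\rm (2)}] The plane $\Pi_j$ is regular for all but at most six values of $j$.
\end{itemize}
\end{lemma}

\begin{proof}
We work over $k=\F_p$ or $k=\C$, and write $f=f_\Lambda$. Over $\C$ we have $f(1,0)\neq0$, and over $\F_p$ we may arrange this by an element of ${\rm SL}_2(\F_p)$. Then $\Lambda\otimes k$ is the graph of a self-adjoint operator $\theta$ on $I\otimes k$. A plane $\Pi$ inside it has the form $\{(x,\theta x):\langle x,\xi\rangle=0\}$ for a unique point $\xi$ of the projective plane, and $\Pi^\perp$ is spanned by $\Lambda$ and $(0,\xi)$.

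We have the identity $\det(Px,Px',\xi)=\det(x,x',\adj(P)\xi)$ for any matrix $P$. Applying it with $P=U-\theta V$ shows that the image of $\phi_\Pi$ is spanned by $f$ and
\[
g_\xi=V\,\langle\adj(U-\theta V)\xi,\xi\rangle.
\]
Write $v_1=(x,\theta x)$. Distinct values of $j$ in $k$ give distinct points $\xi$ on the line $\langle x,\xi\rangle=0$.

The coefficients of $U^3$ and $U^2V$ in $g_\xi$ are $0$ and $\langle\xi,\xi\rangle$. So $f$ and $g_\xi$ are independent unless $\langle\xi,\xi\rangle=0$. A line meets this smooth conic in at most two points, which proves (1).

For (2), note that $\theta$ is a rational matrix with irreducible characteristic polynomial. Choose an eigenbasis over $\C$ which is orthonormal for $\langle\,,\rangle$. The nonzero rational vector $x$ has three nonzero coordinates in this basis. Let $\theta_i$ be the eigenvalues, and put $d_i=\prod_{l\neq i}(\theta_i-\theta_l)$. Then $f(\theta_i,1)=0$ and $g_\xi(\theta_i,1)=d_i\xi_i^2$, so $f$ and $g_\xi$ are independent.

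Suppose that their span contains the cube of a nonzero linear form $\ell$. Then $(d_i\xi_i^2)_i$ is proportional to $(\ell(\theta_i,1)^3)_i$. The numbers $n_i=\ell(\theta_i,1)/d_i$ have sum zero, so $n_1^3+n_2^3+n_3^3=3n_1n_2n_3$. With $\zeta_i=\xi_i/d_i$, the vector $(\zeta_i^2)_i$ is proportional to $(n_i^3)_i$, and therefore
\[
(\zeta_1^2+\zeta_2^2+\zeta_3^2)^3=27\,\zeta_1^2\zeta_2^2\zeta_3^2.
\]
On the line $\sum x_id_i\zeta_i=0$, the $\zeta_i$ are pairwise independent linear forms, so the right side is not a cube. Hence this sextic equation does not hold identically on the line, and it has at most six solutions there.
\end{proof}

\subsection{Counting Lagrangian lattices}

Fix a type $\tau$ satisfying part (1) of Proposition \ref{prop:reduction}. Let $\mathcal L_\tau$ be the set of Lagrangians in $L_\tau$ attached to pairs with $c(F)\geq C$. Choose a reduced basis $v_1,v_2,v_3$ for each of them.

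\begin{proposition}\label{prop:fibre}
The number of $\Lambda\in\mathcal L_\tau$ with a given first basis vector $v_1$ is
\[
\ll X^\eps(\lambda_2\lambda_3)^3\bigl(\lambda_2^{-2}+C^{-1}\bigr).
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be one of these Lagrangians, and let $c=c(F)$ for its field. Put $N=N_\eps X^\eps\lambda_3/\lambda_2$, where $N_\eps$ is a large constant. Call $\Pi_j$ \emph{good for $\Lambda$} if $1\leq j\leq N$, the plane is regular, and $\phi_{\Pi_j}$ is injective modulo every $p\mid c$. By Lemma \ref{lem:pencil} and inclusion-exclusion, the number of good planes is at least
\begin{equation}\label{eq:good}
N\prod_{p\mid c}\Bigl(1-\frac2p\Bigr)-3^{\omega(c)}-6\geq\frac{\lambda_3}{\lambda_2}.
\end{equation}
We now count the pairs $(\Pi,\Lambda)$, with $\Pi$ good for $\Lambda$, by choosing $\Pi$ first.

\medskip
\noindent{\bf Step 1: The number of planes.} The lattice $L'=v_1^\perp/\Z v_1$ is self-dual of rank $4$. A plane $\Pi$ is determined by the image $w\in L'$ of $v_3+jv_2$, and $|w|\ll X^\eps\lambda_3$.

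We claim that $\lambda_4(L')\ll\lambda_3$. Take any one $\Lambda$ under consideration, and let $n\in L'$ be nonzero. If $n\in\Lambda/\Z v_1$, then $|n|\gg\lambda_2\gg1/\lambda_3$ by \eqref{eq:type}. If not, then $[n,v_2]$ or $[n,v_3]$ is a nonzero integer, and again $|n|\gg1/\lambda_3$. The claim follows from Lemma \ref{lem:selfdual}. Hence there are $O(X^\eps\lambda_3^4)$ choices for $\Pi$.

\medskip
\noindent{\bf Step 2: The number of Lagrangians for each plane.} Fix a regular $\Pi$ from Step 1. The lattice $L''=\Pi^\perp/\Pi=w^\perp/\Z w$ has covolume $\asymp1$. A Lagrangian for which $\Pi$ is good is determined by the image $u\in L''$ of its vector $v_2$. This image is primitive, and $|u|\ll\lambda_2$.

Since $\Pi$ has a basis with coordinates $\ll X^{O(1)}$, we can choose a basis of $L''$ in which $\phi_\Pi$ has coefficients $\ll X^{O(1)}$. The three coefficients $H_0,H_1,H_2$ of the Hessian of $\phi_\Pi(u)$ are integral binary quadratic forms in $u$. By regularity they have no common nontrivial complex zero. So two of the forms $H_0+iH_1+i^2H_2$, with $0\leq i\leq4$, have a nonzero resultant $R\ll X^{O(1)}$.

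If $p\mid c$, then $\phi_\Pi(u)$ has a triple root modulo $p$. Its Hessian therefore vanishes modulo $p$, and $p\mid R$ because $u$ is primitive. So $c\mid R$, and there are $O(X^\eps)$ choices for $c$.

Fix $c$ as well. For $p\mid c$, the map $\phi_\Pi$ is injective modulo $p$. The cubes of three pairwise independent linear forms are linearly independent modulo $p$, so $u$ lies on one of at most two lines in $L''/pL''$. Thus $u$ lies in one of at most $2^{\omega(c)}$ sublattices of index $c\geq C$. Each contains $O(1+\lambda_2^2/C)$ primitive vectors of length $\ll\lambda_2$.

\medskip
The number of pairs $(\Pi,\Lambda)$ is therefore $\ll X^\eps\lambda_3^4(1+\lambda_2^2/C)$. Dividing by \eqref{eq:good} gives the result.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:tail}:}
Put $\ell=\max(\lambda_1,1/\lambda_1)$ and $\nu=\max(s/t,t/s)$. The standard basis of $L_\tau$ is orthogonal, with lengths $(st)^{\pm1}$, $t^{\pm1}$ and $\nu^{\pm1}$. So the number of vectors $v_1$ of length $\ll\lambda_1$ is
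\[
\ll\prod_{r\in\{st,\,t,\,\nu\}}(1+\lambda_1/r)(1+\lambda_1r)\ll\lambda_1^3P,\qquad P:=\max(\ell,st)\max(\ell,t)\max(\ell,\nu),
\]
where the product has three factors even if two values of $r$ coincide. If $\nu\leq\ell$, then $P\leq st^2\ell^3$. If $\nu>\ell$, then $st\geq\nu>\ell$, and so $P\leq st^2\ell\nu$.

By \eqref{eq:type}, we have $1\leq\ell\ll\min(\lambda_2,T)$ and $\nu\ll\min(\lambda_2,T^2)$. In both cases it follows that
\[
P\ll st^2\,T\min(\lambda_2^2,T^2).
\]
Proposition \ref{prop:fibre} now gives
\[
\#\mathcal L_\tau\ll X^\eps\,T^9P\,(\lambda_2^{-2}+C^{-1})\ll X^\eps\,st^2\,(T^{10}+T^{12}/C).
\]
By Proposition \ref{prop:reduction}, the number of pairs of type $\tau$ with $c(F)\geq C$ is $\ll\#\mathcal L_\tau/(st^2)$. There are $O(X^\eps)$ types, and the theorem follows. \hfill$\Box$

\section{Counting $2$-torsion when the quadratic resolvent is small}

We now prove the second bound of Theorem \ref{T3}.

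\begin{theorem}\label{th:small}
We have $M(A,C)\ll(AC)^\eps\bigl(A^2C+(AC)^{4/3}\bigr)$.
\end{theorem}

We may assume that $A/2<|a(F)|\leq A$. Throughout this section we write $a=a(F)$, $c=c(F)$ and $Z=AC$.

By class field theory and the trivial bound for the class number of $\Q(\sqrt a)$, there are $O(A^{1/2}Z^\eps)$ cubic fields with given $a$ and $c$. So the trivial classes contribute $O(A^{3/2}CZ^\eps)$, and it remains to count classes of order $2$.

\subsection{From ideal classes to cubic polynomials}

Let $\mf c$ be the ideal of $\cO_F$ with $\mf c^3=(c)$, so that $N(\mf c)=c$. Let $\mf b$ represent a class of order $2$, with $\mf b^2=(\beta_0)$. For the norm with weights $w_\sigma=|\sigma\beta_0|$, the lattice $\mf c\mf b^{-1}$ has covolume $c|\Delta(F)|^{1/2}$. Let $x$ be a shortest nonzero vector in it, and put $\beta=\pm\beta_0x^2$, with the sign chosen so that $N(\beta)>0$. Then
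\[
(\beta)=(x\mf b)^2,\qquad\mf c\mid x\mf b,\qquad|\sigma\beta|\ll(Ac^4)^{1/3}\ \text{ for all }\sigma.
\]
The element $\beta$ determines the class of $\mf b$. It is not rational: otherwise $\beta^3=N(\beta)$ would be a square, hence so would $\beta$, and $x\mf b$ would be principal.

For $p\mid c$, all conjugates of $\beta$ have $p$-adic valuation at least $2/3$. So the minimal polynomial of $\beta$ is
\begin{equation}\label{eq:poly}
Y^3-ce_1Y^2+c^2e_2Y-c^2z^2,\qquad e_1\ll Z^{1/3},\quad e_2\ll Z^{2/3},\quad1\leq z\ll A^{1/2}C,
\end{equation}
with $e_1,e_2,z\in\Z$. Each polynomial comes from at most three classes, so it suffices to count the polynomials that occur. Put
\[
m=e_1^2-3e_2,\qquad\kappa=9e_1e_2-2e_1^3,\qquad\delta=e_2^2(e_1^2-4e_2).
\]
Then $\kappa^2+27\delta=4m^3$, and the discriminant of \eqref{eq:poly} is
\begin{equation}\label{eq:disc}
c^4(\delta c^2+2\kappa cz^2-27z^4)\in a\,\Q^{\times2}.
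\end{equation}

The two Lagrange resolvents $\rho,\rho'$ of $\beta$ satisfy $\rho\rho'=c^2m$ and $\rho^3+\rho'^3=c^2(27z^2-\kappa c)$. Moreover, $(\rho^3-\rho'^3)^2$ is $-27$ times \eqref{eq:disc}. So $\rho^3/c^2$ and $\rho'^3/c^2$ are the conjugates of an integral element $\eta$ of the \'etale algebra $k=\Q[Y]/(Y^2+3a)$, with
\begin{equation}\label{eq:eta}
\Tr(\eta)=27z^2-\kappa c,\qquad N(\eta)=c^2m^3.
\end{equation}
We allow $k=\Q\times\Q$, in which case ideals are understood to be invertible. In all cases $|\Delta(k)|\asymp A$.

\begin{lemma}\label{lem:g}
There is an integral ideal $\mf g$ of $\cO_k$ of norm $c$ such that $\eta\in\mf g^2$.
\end{lemma}

\begin{proof}
Let $p\mid c$. Then $F\otimes\Q_p=\Q_p(\pi)$, where $\pi^3\in p\Z_p^\times$. Its discriminant is $-3$ times a square, so $p$ splits in $k$. Write $\beta=r_0+r_1\pi+r_2\pi^2$ with $r_i\in\Z_p$. Since $\pi^2\mid\beta$, we have $p\mid r_1$. One of $\rho^3,\rho'^3$ equals $27r_1^3\pi^3$, which is divisible by $p^4$. Hence $\eta\in\mf p^2$ for one of the two primes $\mf p$ above $p$.
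\end{proof}

\subsection{Polynomials with $\delta m\neq0$}

\begin{proposition}\label{prop:nondeg}
Fix $a$, $e_1$ and $e_2$ with $\delta m\neq0$, and let $g=\gcd(e_1^2,e_2)$. The number of pairs $(c,z)$ that occur is
\[
\ll Z^\eps\bigl(1+A^{1/6}C^{2/3}g^{3/4}|\delta|^{-1/3}\bigr).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:g}, we have $(\eta)=\mf m\mf g^2$, where $\mf m$ is integral of norm $|m|^3$. There are $O(Z^\eps)$ choices for $\mf m$. Given $\mf m$, the class of $\eta$ in $k^\times/k^{\times2}$ takes at most $4\,\#\Cl(k)[2]\ll Z^\eps$ values, by genus theory.

Fix $\mf m$ and this class, and let $\eta_0,\mf g_0,c_0$ come from one solution. Every other solution has $\eta=\eta_0\gamma^2$ and $\mf g=\gamma\mf g_0$ for some $\gamma\in\mf g_0^{-1}$. Then $c=\pm c_0N(\gamma)$, and we fix the sign. As $c$ is squarefree, $\gamma$ is a primitive vector of $\mf g_0^{-1}$. Equation \eqref{eq:eta} becomes the conic
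\begin{equation}\label{eq:conic}
27z^2=Q(\gamma),\qquad Q(\gamma):=\Tr(\eta_0\gamma^2)\pm\kappa c_0N(\gamma).
\end{equation}

Both $Q$ and $c_0N$ are integral binary quadratic forms on $\mf g_0^{-1}$. This lattice has discriminant $\Delta(k)/c_0^2$. Computing in the coordinates $\gamma,\bar\gamma$, we find for a variable $y$ that
\[
{\rm disc}(Q+y\,c_0N)=\Delta(k)\bigl((y\pm\kappa)^2-4m^3\bigr)=\Delta(k)\bigl(y^2\pm2\kappa y-27\delta\bigr).
\]
So the content $q_0$ of $Q$ satisfies $q_0^2\mid27\delta\Delta(k)$ and $q_0\mid2\kappa\Delta(k)$. Now $\delta$ and $\kappa^2$ are coprime binary cubic forms in $(e_1^2,e_2)$, so $\gcd(\delta,\kappa^2)\ll g^3$. Hence $q_0\ll Ag^{3/2}$. In the notation of Theorem \ref{th:conic}, the form $2Q-54z^2$ therefore has
\[
|\Delta|\asymp A|\delta|,\qquad\Delta_0\ll q_0\ll Ag^{3/2}.
\]

It remains to put the solutions in boxes. By \eqref{eq:eta}, both conjugates of $\eta$, and hence of $\gamma$, have absolute value between $(2Z)^{-O(1)}$ and $(2Z)^{O(1)}$. Also $|N(\gamma)|\leq C/c_0$. So $\gamma$ lies in one of $O(\log 2Z)$ ellipses in $k\otimes\R$, centred at the origin and of area $O(C/c_0)$. The covolume of $\mf g_0^{-1}$ is $\asymp A^{1/2}/c_0$. In a basis reduced for one such ellipse, the coordinates of $\gamma$ are at most $R_1$ and $R_2$, where $R_1R_2\ll C/A^{1/2}$.

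If $\min(R_1,R_2)<1$, there are at most two primitive $\gamma$. Otherwise we apply Theorem \ref{th:conic} to \eqref{eq:conic} with $R_3\asymp A^{1/2}C$, so that $R_1R_2R_3\ll C^2$. This gives the stated bound.
\end{proof}

We now sum over $e_1$ and $e_2$. Both $e_2$ and $e_1^2-4e_2$ are nonzero multiples of $g$, and
\[
|\delta|^{-1/3}\leq|e_2|^{-1}+|e_1^2-4e_2|^{-1}.
\]
So for each $e_1\neq0$ we have
\[
\sum_{e_2}g^{3/4}|\delta|^{-1/3}\ll\sum_{g\mid e_1^2}g^{-1/4}\log2Z\ll Z^\eps.
\]
For $e_1=0$ the same sum is $\ll\sum_{e_2}|e_2|^{-1/4}\ll Z^{1/2}$. There are $O(Z)$ pairs $(e_1,e_2)$ and $O(A)$ values of $a$. Hence the number of polynomials with $\delta m\neq0$ is
\begin{equation}\label{eq:nondeg}
\ll Z^\eps A\bigl(Z+A^{1/6}C^{2/3}Z^{1/2}\bigr)=Z^\eps\bigl(A^2C+A^{5/3}C^{7/6}\bigr).
\end{equation}
The last term is the geometric mean of $A^2C$ and $Z^{4/3}$, so this bound is acceptable.

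\subsection{Polynomials with $\delta m=0$}

\begin{lemma}\label{lem:deg}
The number of polynomials \eqref{eq:poly} that occur with $\delta m=0$ is $O(Z^{4/3+\eps})$.
\end{lemma}

\begin{proof}
Suppose first that $\delta=0$ and $m\neq0$. Then $e_2\in\{0,e_1^2/4\}$ and $\kappa\neq0$. Let $a_0$ be the squarefree integer in $a\Q^{\times2}$. By \eqref{eq:disc}, we have $2\kappa c=27z^2+a_0y^2$ for some integer $y$. There are $O(Z^{4/3})$ choices for $(a,c,e_1,e_2)$. For each, this equation has $O(Z^\eps)$ solutions of size $\ll Z^{O(1)}$, by the divisor bound in $k$ and the fact that $k$ has $O(\log2Z)$ units of that size.

Now suppose that $m=0$. Then $(3\beta-ce_1)^3=c^2n$, where $n=27z^2-ce_1^3\neq0$. So $F=\Q(\sqrt[3]{c^2n})$ is a pure cubic field, and $A\ll1$. If $e_1=0$, then $(x\mf b)^3=(cz)$, which is impossible for a class of order $2$. So $e_1\neq0$.

A prime $p>3$ divides $c$ exactly when $3\nmid v_p(c^2n)$. It follows that $n=n_0c_1^2w^3$, where $n_0\mid36$, $c=c_1c_2$, and $w$ is a nonzero integer with $w\ll C^{2/3}$. For fixed $n_0$, $e_1$ and $w$, the triple $(c_1,c_2,z)$ is a primitive solution of
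\[
27z^2=n_0w^3c_1^2+e_1^3c_1c_2.
\]
This conic has $|\Delta|\asymp e_1^6$ and $\Delta_0\ll\gcd(e_1,w)^3$. The triple lies in one of $O(\log2C)$ boxes of volume $O(C^2)$. By Theorem \ref{th:conic}, the total number of solutions is
\[
\ll C^\eps\sum_{0<|e_1|\ll C^{1/3}}\ \sum_{0<|w|\ll C^{2/3}}\Bigl(1+\frac{C^{2/3}\gcd(e_1,w)^{3/2}}{e_1^2}\Bigr)\ll C^{4/3+\eps},
\]
since the sum of $\gcd(e_1,w)^{3/2}$ over $w$ is $O(C^{2/3}|e_1|^{1/2+\eps})$.
\end{proof}

Theorem \ref{th:small} follows from \eqref{eq:nondeg} and Lemma \ref{lem:deg}.

\section{Putting the estimates together}

We first prove the upper bounds, Theorems \ref{T3} and \ref{T4}, and then deduce Theorems \ref{T2} and \ref{T1} from them.

\medskip
\noindent{\bf Proof of Theorem \ref{T3}:}
Applying Theorem \ref{th:tail} to each dyadic range of $c(F)$ gives the first bound. The second is Theorem \ref{th:small}. The final claim is the case $\vartheta=0$ of
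\begin{equation}\label{eq:interp}
M(A,C)\ll(AC)^\eps\,AC^{11/7}\bigl(A/C^{4/7}\bigr)^\vartheta\qquad(0\leq\vartheta\leq5/12),
\end{equation}
which we now check. If $A\geq C^{4/7}$, then $AC+A^{5/6}C^{5/3}\leq2AC^{11/7}$, which suffices.

If $A\leq C^{4/7}$, we use the second bound. Its first term is $A^2C=AC^{11/7}(A/C^{4/7})$, which is small enough. For the term $(AC)^{4/3}$, the required inequality is linear in $\log A$, so it is enough to test the endpoints. At $A=1$ it says that $4/3\leq(11-4\vartheta)/7$, and at $A=C^{4/7}$ it says that $44/21\leq15/7$. Both hold. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T4}:}
We put $a,b,c,d$ in dyadic ranges of sizes $A,B,C,D$ and apply Lemma \ref{lem:resolvent}.

In (a) we have $AB^2C^2D^3\ll X$ and $BCD\gg Q$. By the first bound of Theorem \ref{T3}, each range contributes
\[
\ll X^\eps\bigl(ABCD+B(ADC^2)^{5/6}\bigr)\ll X^\eps\bigl(X/Q+X^{5/6}\bigr).
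\]

In (b) we have $A^{12}B^{12}C^{16}D^{18}\ll X$. Taking $\vartheta=1/8$ in \eqref{eq:interp}, each range contributes $\ll X^\eps B(AD)^{9/8}C^{3/2}\ll X^{3/32+\eps}$.

In (c) we have $ABCD\ll X$. Taking $\vartheta=4/11$, each range contributes $\ll X^\eps B(ADC)^{15/11}\ll X^{15/11+\eps}$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}:}
We may assume that $\Sigma_v=\{E_v\}$ is a singleton for each $v\in S$. In this proof we omit the primes of $S$ from $a,b,c,d$, which changes them by bounded factors. Put $q=bcd$. The condition $\inv(K)\leq X$ is equivalent to $|\Delta(K)|\leq Y$, where
\[
Y=Y(b,c,d):=X\,b^{2-w_b}c^{2-w_c}d^{3-w_d}\prod_{p\in S}\bigl(|\Delta(E_p)|_p\,\inv_p(E_p)\bigr)^{-1}\ll q^2X.
\]
Let $\varpi_0=\min(w_b-1,\,w_c-11/7,\,w_d-1)>0$, and let $Q$ be a small power of $X$.

First consider the fields with $q>Q$. They lie in dyadic ranges with $AB^{w_b}C^{w_c}D^{w_d}\ll X$ and $BCD\gg Q$. By Lemma \ref{lem:resolvent} and Theorem \ref{T3}, each range contributes
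\begin{equation}\label{eq:largeq}
\ll X^\eps ABC^{11/7}D\ll X^{1+\eps}Q^{-\varpi_0}.
\end{equation}

Now fix $(b,c,d)$ with $q\leq Q$. Let $r$ be squarefree and prime to $q$ and to the primes in $S$. Let $N_r$ count the fields with $|\Delta|\leq Y$ and $r^2\mid\Delta$ which have the given completions at $S$ and the given inertia types at the primes dividing $q$. For $p>3$, we have $p^2\mid\Delta$ exactly when inertia is generated by a double transposition, a $3$-cycle or a $4$-cycle. So the number of fields with this triple $(b,c,d)$ and $\inv\leq X$ is $\sum_r\mu(r)N_r$.

By Theorem \ref{T4}(a) and the divisor bound, the terms with $r>Q^4$ contribute $\ll X^\eps(X/Q^2+Q^2X^{5/6})$. To the other terms we apply Proposition \ref{prop:local} with $m=qr\leq Q^5$. Its error terms sum to $O(Q^{126}X^{1-1/700})$. Its main terms are $O(Y/r^{2-\eps})$, so extending their sum to all $r$ costs $O(X^{1+\eps}/Q^2)$.

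For $p>3$, the algebras of each inertia type satisfy $\sum_E1/\#\Aut(E)=1$; see \cite{Bh07}. The completed sum of main terms is therefore
\[
\frac{X}{2\,\#\Aut(E_\infty)}\cdot\frac1{b^{w_b}c^{w_c}d^{w_d}}\prod_{p\in S}\frac{1-1/p}{\inv_p(E_p)\,\#\Aut(E_p)}\ \prod_{p\mid q}\Bigl(1-\frac1p\Bigr)\prod_{p\notin S,\ p\nmid q}\Bigl(1-\frac1{p^2}\Bigr).
\]
Summed over all triples $(b,c,d)$, this gives the main term of the theorem. The triples with $q>Q$ contribute $O(X^{1+\eps}Q^{-\varpi_0})$ to that sum. There are $O(Q^{1+\eps})$ triples with $q\leq Q$. Together with \eqref{eq:largeq}, the total error is
\[
\ll X^\eps\bigl(XQ^{-\varpi_0}+XQ^{-1}+Q^{127}X^{1-1/700}\bigr).
\]
Taking $Q=X^{1/100000}$ completes the proof. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T1}:}
On the twelve ordered pairs, a transposition, a double transposition, a $3$-cycle and a $4$-cycle have cycle types $1^22^5$, $2^6$, $3^4$ and $4^3$. At a prime $p>3$ with these inertia types, $\Delta(K^{(2)})$ thus has valuation $5$, $6$, $8$ and $9$. Since $E\mapsto E^{(2)}$ commutes with base change, $\inv(K)=|\Delta(K^{(2)})|^{1/5}$ is an invariant with weights $(6/5,\,8/5,\,9/5)$.

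As $8/5>11/7$, Theorem \ref{T2} applies, with $S=\{2,3,\infty\}$, no local restrictions, and $X^{1/5}$ in place of $X$. The factor at infinity is $\frac12(\frac1{24}+\frac14+\frac18)=\frac5{24}$, which gives the stated constant. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ALOWW} B.~Alberts, R.~J. Lemke Oliver, J.~Wang, and M.~M. Wood. Inductive methods for counting number fields. \emph{J. Reine Angew. Math.} 835 (2026), 3--61.

\bibitem{BBP} K.~Belabas, M.~Bhargava, and C.~Pomerance. Error estimates for the Davenport--Heilbronn theorems. \emph{Duke Math. J.} 153 (2010), 173--210.

\bibitem{BF} K.~Belabas and \'E.~Fouvry. Discriminants cubiques et progressions arithm\'etiques. \emph{Int. J. Number Theory} 6 (2010), 1491--1529.

\bibitem{Bh04} M.~Bhargava. Higher composition laws III: The parametrization of quartic rings. \emph{Ann. of Math.} 159 (2004), 1329--1360.

\bibitem{Bh05} M.~Bhargava. The density of discriminants of quartic rings and fields. \emph{Ann. of Math.} 162 (2005), 1031--1063.

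\bibitem{Bh07} M.~Bhargava. Mass formulae for extensions of local fields, and conjectures on the density of number field discriminants. \emph{Int. Math. Res. Not.} (2007), rnm052.

\bibitem{Bh14} M.~Bhargava. The geometric sieve and the density of squarefree values of invariant polynomials. arXiv:1402.0031.

\bibitem{BSTTTZ} M.~Bhargava, A.~Shankar, T.~Taniguchi, F.~Thorne, J.~Tsimerman, and Y.~Zhao. Bounds on 2-torsion in class groups of number fields and integral points on elliptic curves. \emph{J. Amer. Math. Soc.} 33 (2020), 1087--1099.

\bibitem{BST} M.~Bhargava, A.~Shankar, and J.~Tsimerman. On the Davenport--Heilbronn theorems and second order terms. \emph{Invent. Math.} 193 (2013), 439--499.

\bibitem{BSW} M.~Bhargava, A.~Shankar, and X.~Wang. Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces. arXiv:1512.03035.

\bibitem{BW} M.~Bhargava and M.~M. Wood. The density of discriminants of $S_3$-sextic number fields. \emph{Proc. Amer. Math. Soc.} 136 (2008), 1581--1587.

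\bibitem{BHB} T.~D. Browning and D.~R. Heath-Brown. Counting rational points on hypersurfaces. \emph{J. Reine Angew. Math.} 584 (2005), 83--115.

\bibitem{Ca} J.~W.~S. Cassels. \emph{An Introduction to the Geometry of Numbers}. Springer, 1959.

\bibitem{Ek} T.~Ekedahl. An infinite version of the Chinese remainder theorem. \emph{Comment. Math. Univ. St. Paul.} 40 (1991), 53--59.

\bibitem{He} E.~Hecke. \emph{Lectures on the Theory of Algebraic Numbers}. Graduate Texts in Mathematics 77, Springer, 1981.

\bibitem{LP} S.~Leslie and A.~Pollack. Modular forms of half-integral weight on exceptional groups. arXiv:2205.15391.

\bibitem{Malle} G.~Malle. On the distribution of Galois groups, II. \emph{Experiment. Math.} 13 (2004), 129--135.

\bibitem{ShTh} A.~Shankar and F.~Thorne. On the asymptotics of cubic fields ordered by general invariants. \emph{Comment. Math. Helv.} 99 (2024).

\bibitem{SV} A.~Shankar and I.~Varma. Malle's conjecture for Galois octic fields over $\Q$. \emph{J. Reine Angew. Math.} 833 (2026), 195--233.

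\bibitem{Xiao} Xiao. The density of discriminants of $A_4$-quartic fields. arXiv:2610.26510.

\bibitem{Yuan} H.~Yuan. Counting sextic $S_4$-fields of type 6T7. arXiv:2612.14197.

\end{thebibliography}

\end{document}
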